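# Trainability of Quantum Compound Neural Networks at Every Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum compound neural networks are the policy and value models of Quantum Deep Hedging. Existing guarantees against barren plateaus in these networks need very small initial angles, very shallow circuits, or circuits that have already mixed. We prove lower bounds for arbitrary diagonal observables that are uniform in the depth and hold for every width of the Gaussian initialization, uniform angles included. For the equal superposition of strings of a fixed Hamming weight we obtain a characterization: the output variance is inverse polynomial at all depths beyond a constant if and only if the observable has inverse-polynomial weight in some bounded positive degree. Our degree-one bound is optimal up to a constant in both the shallow and the deep limit. Depth-independent bounds also hold for inputs that make the circuit hard to sample classically in the worst case. As an application, the observable of the distributional hedging critic has no barren plateau on symmetric inputs when its values are ordered lexicographically, whereas a random order produces one.

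## 1 Introduction

Hedging a derivative under transaction costs is a control problem that rarely has a closed-form solution. Deep Hedging [2] solves it by training a neural network on simulated markets. Cherrat et al. [1] proposed a quantum version whose policy and value functions are compound neural networks, that is, circuits of Givens rotations acting on all Hamming-weight subspaces at once.

Such models are only useful if they avoid barren plateaus [3], where gradients at initialization are exponentially small in the number $n$ of qubits. Theorem 2 of [1], which builds on [4], excludes a plateau for a single-qubit observable $Z_m$ and Gaussian angles of variance $O(1/n^2)$. The input is the equal superposition of all strings, or of all strings of one weight. The hedging algorithms measure a different observable, which depends on all the qubits, and [1] leaves other settings open.

Later work covers three regimes.

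- **Small angles:** Mhiri et al. [5] give general bounds on parameter regions whose width shrinks with the number of parameters.
- **Mixed circuits:** Assuming 2-designs, Fontana et al. [6] and Ragone et al. [7] compute variances for observables in the dynamical Lie algebra, and [6] treats compound layers with single-qubit measurements. Diaz et al. [8] and Xie et al. [9] allow general observables, again under design assumptions. Monbroussou et al. [10] treat deep circuits at constant Hamming weight. Kerenidis [11] adds phase gates and magic inputs and finds the exact rate for two-body correlators under Haar initialization.
- **Shallow circuits:** There are bounds for local observables at logarithmic depth [12], and [11] excludes exponential plateaus for its butterfly variant.

To our knowledge, none of these results covers a general diagonal observable at an arbitrary depth and initialization width. A nearest-neighbor circuit of linear depth with uniform angles already lies outside all three regimes. In this work we close this gap for the inputs of Theorem 2 of [1], and for a larger class.

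First, we decompose the output exactly into uncorrelated terms, each of which involves one degree of the observable. The terms of degree one give, for the Brick architecture at every depth $L\ge2$ and every width,
$$\mathbb E\|\nabla C\|^2\ \ge\ \frac cn\sum_{i=1}^{n-1}(h_i-h_{i+1})^2 .$$
Here $C$ is the output, $h_i$ is the correlation of the observable with bit $i$, and $c>0$ is an absolute constant.

Second, we prove a depth-independent bound in every fixed degree, together with a converse. At fixed Hamming weight this determines exactly which diagonal observables are trainable. In particular, an observable that is trainable under Haar initialization is trainable at every depth beyond a constant.

Last, we apply the bounds to the hedging observable. As in [1], trainability refers to variance and gradients at initialization. We do not prove convergence of training or a quantum advantage.

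Section 2 fixes the notation and Section 3 derives the decomposition. Section 4 contains the lower bounds and the characterization. Section 5 returns to hedging, and Section 6 discusses limitations and open questions.

## 2 Preliminaries

Throughout, $n\ge3$, and $c$ denotes a positive absolute constant that may change between formulas.

### 2.1 Quantum Compound Neural Networks

We identify the basis state with ones at $R=\{m_1<\dots<m_j\}$ with $e_R=e_{m_1}\wedge\dots\wedge e_{m_j}$. For $A\in\mathrm{SO}(n)$, the compound matrix $A^{(j)}$ has entries $\det A_{R,R'}$, and the compound layer is $U_A=\bigoplus_jA^{(j)}$ [1, 13].

The operators $\tilde X_m=Z_1\cdots Z_{m-1}X_m$ and $\tilde Y_m=Z_1\cdots Z_{m-1}Y_m$ anticommute pairwise. Exterior multiplication by $e_m$ is $(\tilde X_m-\mathrm i\tilde Y_m)/2$, so
$$U_A\tilde X_iU_A^\dagger=\sum_mA_{mi}\tilde X_m,\qquad U_A\tilde Y_iU_A^\dagger=\sum_mA_{mi}\tilde Y_m. \tag{1}$$

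A *gate* is the compound layer of a Givens rotation, with its own angle. This is the FBS gate of [1], which equals the RBS gate on neighboring qubits. *Bond* $i$ is the pair $(i,i+1)$. The *Brick circuit* of depth $L$ is $A=A_L\cdots A_1$, where layer $A_\ell$ has a gate on every bond $i\equiv\ell\pmod2$.

**Definition 1 (Inputs).** Let $|\psi_k\rangle$ be the equal superposition of the strings of Hamming weight $k$. A *symmetric input* is a state $|\psi\rangle=\sum_k\alpha_k|\psi_k\rangle$, for example $|+\rangle^{\otimes n}$. A *dressed input* is $V|\psi\rangle$, with $|\psi\rangle$ symmetric and $V$ a diagonal unitary. A bond is *free* if $V$ acts as the identity on both of its qubits.

A *readout* is a function $f:\{0,1\}^n\to\mathbb R$, viewed as a diagonal observable. The output of the network is
$$C=\langle\psi|V^\dagger U_A^\dagger fU_AV|\psi\rangle .$$
Entries of $U_A$ have frequencies in $\{-1,0,1\}$ in each angle, so $C$ has frequencies in $\{-2,\dots,2\}$.

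### 2.2 Degrees of a Readout

Let $\mu(x)=|\langle x|\psi\rangle|^2$, $\chi_m=2x_m-1$ and $\chi_R=\prod_{m\in R}\chi_m$. We write
$$\hat f(R)=\mathbb E_\mu[f\chi_R],\qquad h_m=\hat f(\{m\}).$$
A *$j$-matching* $\pi$ consists of $j$ disjoint ordered pairs $(u_a,v_a)$ of qubits. We set
$$\phi_\pi=\prod_{a=1}^j(\chi_{u_a}-\chi_{v_a}),\qquad \Delta_j=\max_\pi\big|\mathbb E_\mu[f\phi_\pi]\big| .$$

For the input $|\psi_k\rangle$ we use the following standard decomposition [14]. The space $L^2(\mu)$ is the orthogonal sum of spaces $\mathcal H_j$, $0\le j\le\min(k,n-k)$, which are inequivalent, absolutely irreducible representations of the symmetric group. The space $\mathcal H_j$ is spanned by the $\phi_\pi$ of $j$-matchings and has dimension $d_j=\binom nj-\binom n{j-1}$.

The *weight of $f$ in degree $j$*, denoted $W_j$, is the squared norm of its projection onto $\mathcal H_j$. By Schur's lemma, the average of $\mathbb E_\mu[f\phi_\pi]^2$ over $\pi$ is $W_j\|\phi_\pi\|^2/d_j$. The event that $x_{u_a}=1$ and $x_{v_a}=0$ for all $a$ has probability at least $n^{-2j}$, and $d_j\le n^j$. Hence
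$$\Delta_j^2\ge n^{-3j}W_j. \tag{2}$$

### 2.3 Gaussian Initialization

The angles are independent with law $\mathcal N(0,\gamma^2)$, where $0<\gamma\le\infty$ and $\gamma=\infty$ means uniform angles. We put
$$q=\mathbb E\sin^2\theta=\tfrac12(1-e^{-2\gamma^2}),\qquad r=\mathbb E\sin^22\theta=\tfrac12(1-e^{-8\gamma^2}).$$
Then $q=\Theta(\min(1,\gamma^2))$ and $q\le2q(1-q)\le r\le\frac12$.

**Lemma 1.** *There is $\kappa$ with $cq^4\le\kappa\le1$ such that the following hold.*

*(a) A trigonometric polynomial $p$ in $s$ angles, with coefficients $p_\omega$ for $\omega\in\{-2,\dots,2\}^s$, satisfies*
$$\mathbb E|p|^2\ge\kappa^s\sum_\omega|p_\omega|^2\ge(\kappa/5)^s\max|p|^2 .$$

*(b) $\mathbb E\|\nabla C\|^2\ge c\operatorname{Var}(C)/q$, and $\mathbb E(\partial_gC)^2\le10\operatorname{Var}(C)/\kappa$ for each gate $g$.*

*Proof.* (a) Let $s=1$ and $\gamma\le1$. Lagrange interpolation at the five points $e^{\mathrm i(t+l\gamma)}$, $0\le l\le4$, gives
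$$\sum_l|p(t+l\gamma)|^2\ge c\gamma^8\sum_\omega|p_\omega|^2 .$$
Average over $t\in[0,\gamma]$, and use that the Gaussian density is at least $c/\gamma$ on $[0,5\gamma]$. For $\gamma\ge1$, the density of $\theta$ modulo $2\pi$ lies between two positive constants, and Parseval's identity applies. For general $s$ the Gram matrix of the exponentials is a tensor power. The last inequality is Cauchy–Schwarz.

(b) The first claim is the Poincaré inequality for product measures. Its constant is $\gamma^2$ for Gaussians, and it is $O(1)$ on the circle when $\gamma\ge1$, by the density bounds above. For the second claim, fix the other angles and let $p$ be $C$ minus its mean over $\theta_g$. Then $|p'|^2\le10\sum_\omega|p_\omega|^2$. Apply (a) and the law of total variance. ∎

## 3 Variance Formulation

At finite depth the circuit has no group invariance, so different degrees of the readout could in principle cancel. We rule this out with a symmetry that is present at every depth.

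Let $J$ be a diagonal matrix of signs. Multiplying the angle of each gate on $(u,v)$ by $J_{uu}J_{vv}$ turns $A$ into $JAJ$. Therefore $A$ and $JAJ$ have the same law, for every arrangement of gates and every $\gamma$. The same is true for Haar-random $A$.

Sign symmetries of circuit parameters were studied in [15], and orthogonality of Pauli contributions under uniform angles in [16]. The grading by fermionic degree that we combine with them underlies [8].

**Theorem 1.** *For any dressed input and any readout, $C=\sum_{S\subseteq[n-1]}C_S$, where $C_\emptyset=\mathbb E_\mu f$ and $\mathbb E[C_SC_{S'}]=0$ for $S\ne S'$. Consequently*
$$\operatorname{Var}(C)=\sum_{S\ne\emptyset}\mathbb E\,C_S^2 .$$
*If every bond in $S$ is free, then, with $S+1=\{i+1:i\in S\}$,*
$$C_S=\sum_{|R|=|S|}\hat f(R)\,\det A_{R,S}\,\det A_{R,S+1}. \tag{3}$$

*Proof.* The operators $f$, $V$ and $U_A$ preserve Hamming weight, and $|\psi_k\rangle$ is proportional to the weight-$k$ part of $|+\rangle^{\otimes n}$. We may therefore replace $|\psi\rangle$ by $|+\rangle^{\otimes n}$ and $f$ by
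$$F=2^n\mu f=\sum_R\hat f(R)\chi_R .$$
The density matrix of $|+\rangle^{\otimes n}$ is $2^{-n}$ times the sum of all products of operators $X_m$. Odd products change the parity of the weight and contribute nothing. Each even product equals $K_S=\prod_{i\in S}X_iX_{i+1}$ for exactly one $S\subseteq[n-1]$. Thus $C=\sum_SC_S$ with
$$C_S=2^{-n}\operatorname{Tr}\big[FU_AVK_SV^\dagger U_A^\dagger\big].$$

Replacing $A$ by $JAJ$ conjugates $U_A$ by a product of operators $Z_m$, which commutes with $F$ and $V$. This multiplies $C_S$ by $\prod_{i\in S}J_{ii}J_{i+1,i+1}$. For $S\ne S'$ some $J$ reverses the sign of $C_SC_{S'}$, which proves orthogonality.

Now let all bonds of $S$ be free, so that $V$ commutes with $K_S$. We have $X_iX_{i+1}=-\mathrm i\tilde Y_i\tilde X_{i+1}$ and $\chi_m=-\mathrm i\tilde Y_m\tilde X_m$. Reordering the anticommuting factors gives
$$K_S=\eta_{|S|}\tilde Y_S\tilde X_{S+1},\qquad\chi_R=\eta_{|R|}\tilde Y_R\tilde X_R ,$$
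where products are taken in increasing order and the phase $\eta_j$ depends only on $j$. By (1),
$$U_AK_SU_A^\dagger=\eta_{|S|}\sum_{|R|=|R'|=|S|}\det A_{R,S}\det A_{R',S+1}\,\tilde Y_R\tilde X_{R'} .$$
Distinct monomials are orthogonal under the trace. Pairing with $F$ keeps the terms with $R=R'$ and gives (3). ∎

Any subfamily of the terms $C_S$ now gives a lower bound on the variance, whatever the remaining degrees of $f$ are.

## 4 Properties of Quantum Compound Neural Networks at Finite Depth

### 4.1 The Degree-One Bound

We express the contribution of degree one through an averaging process. Start from the vector $h$ and visit the gates from last to first. At a gate $g$ on $(u,v)$, let $\delta_g$ be the current value of $h_u-h_v$. Subtract $q\delta_g$ from $h_u$ and add it to $h_v$. The total decrease of the squared norm is
$$\mathcal D=2q(1-q)\sum_g\delta_g^2 .$$
We also define
$$\mathcal E(h)=\sum_{i=1}^{n-1}(h_i-h_{i+1})^2,\qquad\xi=\min\big(n,\,1+\sqrt{qL}\big).$$

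**Theorem 2.** *Take any symmetric input, any readout and any $\gamma$.*

*(a) A Brick circuit of any depth satisfies $\operatorname{Var}(C)\ge c\,\mathcal D/\xi$. If $L\ge2$, then $\mathcal D\ge q\,\mathcal E(h)/3$, and hence*
$$\mathbb E\|\nabla C\|^2\ge c\,\mathcal E(h)/\xi\ge c\,\mathcal E(h)/n .$$

*(b) Let $n$ be even. Any circuit that begins with gates on $(1,2),(3,4),\dots,(n-1,n)$ satisfies $\operatorname{Var}(C)\ge q^2\mathcal D/n$, whatever gates follow.*

The proof adds up contributions of single gates, a strategy also used for other random circuits in [17]. The random walk in Step 4, and a martingale analysis of it, also appear in work on linear optics [18].

*Proof.* Let $H=\operatorname{diag}(h)$. By Theorem 1,
$$\operatorname{Var}(C)\ge\Sigma_1:=\sum_i\mathbb E\,(A^{\mathsf T}HA)_{i,i+1}^2 .$$
For a pair $g=(u,v)$ let $\sigma_g=e_ue_v^{\mathsf T}+e_ve_u^{\mathsf T}$ and $\tau_g=e_ue_u^{\mathsf T}-e_ve_v^{\mathsf T}$. We write $\sigma_i,\tau_i$ when the pair is bond $i$. For a random orthogonal matrix $B$ define
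$$\Xi_B(N,N')=\tfrac14\,\mathbb E\big(\operatorname{Tr}[NBN'B^{\mathsf T}]\big)^2 .$$
For symmetric $N$ we have $\Xi_B(N,\sigma_i)=\mathbb E(B^{\mathsf T}NB)_{i,i+1}^2$.

*Step 1: an exact formula.* Let $G$ be the rotation of gate $g$. Let $H'$ and $H''$ be the diagonal matrices of the averaging process before and after it visits $g$. Then
$$G^{\mathsf T}H'G=H''+\delta_gN_g,\qquad N_g=(q-\sin^2\theta_g)\,\tau_g\pm\tfrac12\sin2\theta_g\;\sigma_g .$$
Iterating, $A^{\mathsf T}HA$ is a diagonal matrix plus $\sum_g\delta_gB_g^{\mathsf T}N_gB_g$, where $B_g$ is the product of the gates applied before $g$.

The matrix $N_g$ has mean zero and is independent of the earlier gates, so the summands are uncorrelated. The two coefficients in $N_g$ are uncorrelated because one is even in $\theta_g$ and the other is odd. Hence
$$\Sigma_1=\sum_g\delta_g^2\sum_i\Big[\nu\,\Xi_{B_g}(\tau_g,\sigma_i)+\frac r4\,\Xi_{B_g}(\sigma_g,\sigma_i)\Big], \tag{4}$$
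where $\nu=\operatorname{Var}(\sin^2\theta)=2q^2(1-q)^2\le r/4$. Gates in the same layer as $g$ commute with $N_g$ and can be dropped from $B_g$.

*Step 2: a bound for every $B$.* Let $B_{g,i}$ be the $2\times2$ submatrix of $B$ with rows in $g$ and columns in bond $i$. We claim that
$$\sum_{N\in\{\sigma_g,\tau_g\}}\ \sum_{N'\in\{\sigma_i,\tau_i\}}\Xi_B(N,N')\ge\tfrac14\,\mathbb E\|B_{g,i}\|_F^4 . \tag{5}$$
It suffices to treat a fixed $B$. Conjugation by an orthogonal $2\times2$ matrix acts orthogonally on the span of $\sigma$ and $\tau$. We may thus assume $B_{g,i}=\operatorname{diag}(s_1,s_2)$. The left side then equals $s_1^2s_2^2+(s_1^2+s_2^2)^2/4$, which proves (5).

*Step 3: removing a layer, and part (b).* Fix $N$ and $i$, and write
$$x_B=\Xi_B(N,\sigma_i),\qquad y_B=\Xi_B(N,\sigma_i)+\Xi_B(N,\tau_i).$$
Let $B'$ be $B$ without its first layer. If that layer has a gate on bond $i$, it rotates $(\sigma_i,\tau_i)$ by $2\theta$, so
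$$x_B=(1-2r)x_{B'}+r\,y_{B'},\qquad y_B=y_{B'} . \tag{6}$$

In case (b), let $g$ come after the first layer and take $B=B_g$. The $n/2$ numbers $\|B'_{g,i}\|_F^2$ with $i$ odd sum to $2$. By (5), (6) and Cauchy–Schwarz,
$$\sum_i\big[\Xi_{B_g}(\sigma_g,\sigma_i)+\Xi_{B_g}(\tau_g,\sigma_i)\big]\ge2r/n .$$
For $g$ in the first layer this sum equals $1$. Now (4) gives
$$\Sigma_1\ge\frac{2r\nu}n\sum_g\delta_g^2=\frac{2rq(1-q)}n\,\mathcal D\ge\frac{q^2}n\,\mathcal D .$$

*Step 4: spreading in the Brick circuit.* Let $B$ be a product of at most $L$ consecutive Brick layers, and let $g=(u,u+1)$. The numbers $P_m=\mathbb EB_{um}^2$ are the law of a walk that starts at $u$ and crosses each gate it meets with probability $q$. By reflection at the two ends, this walk is the image of the same walk on $\mathbb Z$ under a 1-Lipschitz map.

On $\mathbb Z$, let $\varepsilon=\pm1$ point from the walker to the other site of its next gate. A crossing preserves $\varepsilon$, and staying reverses it. The position plus $\varepsilon q/(2-2q)$ is therefore a martingale, with variance $q/(1-q)\le2q$ per step. The root-mean-square displacement is at most $1+\sqrt{2qL}$.

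By Chebyshev's inequality, $P$ gives mass at least $3/4$ to a set of $O(\xi)$ sites, so $\sum_mP_m^2\ge c/\xi$. Summing (5) over all bonds yields
$$\sum_i\sum_{N,N'}\Xi_B(N,N')\ge\tfrac14\sum_m\mathbb EB_{um}^4\ge\tfrac14\sum_mP_m^2\ge s_0, \tag{7}$$
where $s_0=c/\xi\le1$.

*Step 5: isolating the term with $\sigma_g$ and $\sigma_i$.* Suppose the first layer of $B$ has no gate on bond $i$. Conjugate $\sigma_i$ by this layer and average over the signs of its angles. The result is $\sigma_i$ times the cosines of the at most two neighboring angles. Jensen's inequality gives $x_B\ge(1-q)^2x_{B'}$.

Exactly one of two consecutive layers has a gate on bond $i$. Let $B''$ be $B$ without its first two layers, and put $\lambda=(1-2r)(1-q)^2$. Combining the last bound with (6), in either order, gives
$$x_B\ge\lambda\,x_{B''}+r(1-q)^2y_{B'}\ge\lambda\,x_{B''}+\frac{1-\lambda}{16}\,y_{B'} , \tag{8}$$
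where we used $1-\lambda\le2r+2q\le4r$.

If $B$ has at most one layer, then $\Xi_B(\sigma_g,\sigma_g)\ge1/4$. Sum (8) over $i$ and over $N\in\{\sigma_g,\tau_g\}$. By (7) and induction on the number of layers, every $B$ as in Step 4 satisfies
$$\sum_i\big[\Xi_B(\sigma_g,\sigma_i)+\Xi_B(\tau_g,\sigma_i)\big]\ge s_0/16 .$$
Since $\Xi_B(N,N')=\Xi_{B^{\mathsf T}}(N',N)$, inequality (8) also applies to the first argument, with the last layers removed. A second induction, using the bound just proved in place of (7), gives
$$\sum_i\Xi_B(\sigma_g,\sigma_i)\ge s_0/256 .$$
By (4) and $r\ge2q(1-q)$, we conclude that $\Sigma_1\ge s_0\mathcal D/1024$.

*Step 6: the size of $\mathcal D$.* Let $\mathbf a$ be the vector of differences $h_i-h_{i+1}$ on the bonds of the last layer, and $\mathbf b$ the vector on the other bonds. Averaging over the last layer changes $\mathbf b$ into $\mathbf b'$ with $\|\mathbf b'-\mathbf b\|\le2q\|\mathbf a\|\le\|\mathbf a\|$. Thus
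$$\mathcal E(h)\le3\big(\|\mathbf a\|^2+\|\mathbf b'\|^2\big).$$
The last two layers contribute at least $q(\|\mathbf a\|^2+\|\mathbf b'\|^2)$ to $\mathcal D$. The gradient bound follows from Lemma 1(b). ∎

The variance bound in (a) cannot be improved at either end of the depth range. For the input $|+\rangle^{\otimes n}$ and affine $f$, we have $\operatorname{Var}(C)=\Sigma_1$. In (4) each sum of $\Xi$ over $i$ is at most $1$, and $\nu+r/4=q(1-q)$. Hence $\Sigma_1\le\mathcal D/2$, which matches (a) when $qL=O(1)$. As $L\to\infty$, $\mathcal D$ tends to $\|h-\bar h\|^2$, where $\bar h$ is the constant vector with the mean of $h$. The fourth moments of a Haar orthogonal matrix give $\Sigma_1=\|h-\bar h\|^2/(n+2)$, which again matches (a).

Part (b) covers the Butterfly circuit of FBS gates, ordered so that neighboring qubits are paired first. With uniform angles one pass averages $h$ completely, so $\operatorname{Var}(C)\ge\|h-\bar h\|^2/(4n)$ at depth $\log_2n$.

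### 4.2 Bounds in Higher Degree

Theorem 2 says nothing when $h$ is constant, as it is for $Z_1Z_2$ on $|+\rangle^{\otimes n}$. We now treat every fixed degree and allow dressed inputs. The proof uses only the randomness of a constant number of layers at each end of the circuit.

**Theorem 3.** *For all integers $j\ge1$ and $w\ge3$ there are constants $b$ and $L_0$ with the following property. Let $n\ge jw$, and take a dressed input in which any $w$ consecutive qubits contain a free bond of the first layer. Then for every readout, every $\gamma$ and every Brick circuit of depth $L\ge L_0$,*
$$\operatorname{Var}(C)\ge q^{\,b}\,n^{-4j}\,\Delta_j^2 .$$
*Symmetric inputs satisfy the hypothesis with $w=3$.*

*Proof.* We begin with two observations on the layout.

First, every site lies in an interval of $jw$ sites. That interval contains at least $j$ gates of any given layer, and at least $j$ free gates of the first layer. So any $j$ sites can be assigned distinct gates of either kind within distance $jw$.

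Second, suppose that at most $2j$ distinct sites are to be sent to distinct targets, each within distance $2jw$. The intervals between the sites and their targets merge into disjoint intervals of at most $2j(2jw+1)$ sites. Extend the assignment to a permutation of each interval. Odd–even transposition sort [19] realizes it, up to signs, in $t=2j(2jw+1)+1$ consecutive layers with angles in $\{0,\pi/2\}$. We call this *routing*.

Set $L_0=2t+2$ and $s=2j(t+1)^2$. The light cone of $2j$ sites through $t+1$ layers contains at most $s$ gates.

*Step 1: a matching with short pairs.* Take a matching that attains $\Delta_j$ and treat its pairs in turn. For $(u_a,v_a)$, list the sites from $u_a$ to $v_a$ that belong to no other current pair. Consecutive listed sites are at distance less than $2j$. Write $\chi_{u_a}-\chi_{v_a}$ as the telescoping sum along this list, and keep the term for which the correlation with $f$ is largest in absolute value. We end with a matching $\pi$ such that
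$$|u_a-v_a|\le2j\ \text{ for all }a,\qquad\big|\mathbb E_\mu[f\phi_\pi]\big|\ge n^{-j}\Delta_j .$$
Choose distinct gates $(i_a,i_a+1)$ of layer $L-t$ within distance $jw$ of the sites $u_a$.

*Step 2: the highest frequency.* Write $A=A_{\rm out}A_{L-t}A_{\rm mid}A_{\rm in}$, where $A_{\rm out}$ consists of the last $t$ layers and $A_{\rm in}$ of the first $t+1$. Let $z_a=(e_{i_a}\pm\mathrm ie_{i_a+1})/\sqrt2$ be the eigenvector of the $a$-th chosen rotation with eigenvalue $e^{\mathrm i\theta_a}$, and put $z=z_1\wedge\dots\wedge z_j$.

Wedge products of eigenvectors diagonalize $A_{L-t}^{(j)}$. Only $z$ has frequency $+1$ in all the chosen angles, so the coefficient of $e^{\mathrm i(\theta_1+\dots+\theta_j)}$ in $A^{(j)}_{L-t}$ is $zz^*$. Let $S$ be a set of $j$ free bonds of the first layer. By (3), the coefficient of $e^{2\mathrm i(\theta_1+\dots+\theta_j)}$ in $C_S$ is $Q\cdot I_S$, where
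$$Q=\sum_{|R|=j}\hat f(R)\big(A^{(j)}_{\rm out}z\big)_R^2,\qquad I_S=\big(\zeta^*A^{(j)}_{\rm in}e_S\big)\big(\zeta^*A^{(j)}_{\rm in}e_{S+1}\big),\qquad\zeta^*=z^*A^{(j)}_{\rm mid}.$$
The two factors depend on disjoint layers. Theorem 1 and Lemma 1(a) give
$$\operatorname{Var}(C)\ge\kappa^j\;\mathbb E|Q|^2\sum_S\mathbb E|I_S|^2 . \tag{9}$$

*Step 3: the output factor.* The function $Q$ depends on at most $s$ angles. Route $i_a\mapsto u_a$ and $i_a+1\mapsto v_a$. At these angles $A_{\rm out}z_a=(\pm e_{u_a}\pm\mathrm ie_{v_a})/\sqrt2$, so $Q=2^{-j}\mathbb E_\mu[f\phi_\pi]$. By Lemma 1(a),
$$\mathbb E|Q|^2\ge(\kappa/5)^s\,4^{-j}n^{-2j}\Delta_j^2 .$$

*Step 4: the input factor.* Condition on $A_{\rm mid}$. Since $\zeta$ is a unit vector, some $R=\{m_1,\dots,m_j\}$ has $|\zeta_R|^2\ge n^{-j}$. Choose distinct free bonds $l_a$ of the first layer within distance $jw$ of the sites $m_a$, and let $S=\{l_1,\dots,l_j\}$. Route $l_a\mapsto m_a$ in layers $2,\dots,t+1$.

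With these layers fixed, consider $p(\vartheta)=\zeta^*A^{(j)}_{\rm in}e_S$ as a function of the $j$ first-layer angles on $S$. Its frequencies lie in $\{-1,1\}^j$, and $|p(0)|=|\zeta_R|$. Hence some coefficient satisfies $|p_\omega|\ge2^{-j}|\zeta_R|$.

Adding $\pi/2$ to each of these angles replaces $e_S$ by $\pm e_{S+1}$, so
$$I_S=\pm\,p(\vartheta)\,p\big(\vartheta+\tfrac\pi2\mathbf 1\big).$$
The frequency $2\omega$ arises only as $\omega+\omega$, and its coefficient has modulus $|p_\omega|^2$. It follows that $\max|I_S|\ge4^{-j}n^{-j}$. Given $A_{\rm mid}$, the function $I_S$ depends on at most $s$ angles, so
$$\mathbb E\big[|I_S|^2\,\big|\,A_{\rm mid}\big]\ge(\kappa/5)^s\,16^{-j}n^{-2j}.$$
Such an $S$ exists for every $A_{\rm mid}$, so the same number bounds the sum in (9) from below. Altogether,
$$\operatorname{Var}(C)\ge\kappa^j(\kappa/5)^{2s}\,64^{-j}\,n^{-4j}\Delta_j^2 .$$
As $\kappa\ge cq^4$ and $q\le1/2$, the prefactor is at least $q^b$ for some $b=b(j,w)$. ∎

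Theorem 3 covers circuits that are hard to sample in the worst case. Let $n\equiv2\pmod4$, and let $V$ be a circuit of $Z$, $CZ$ and $CCZ$ gates on the qubits congruent to $0$ or $3$ modulo $4$. The hypothesis holds with $w=5$. Set the second-layer angles to $\pi/4$ and all others to zero.

Each qubit of $V$ then meets one qubit in state $|+\rangle$, and one of the outcomes $01$, $10$ on that pair projects it onto $|+\rangle$. So one output probability is a known multiple of $|\langle+|^{\otimes n}V|+\rangle^{\otimes n}|^2$. This quantity is #P-hard to approximate multiplicatively, and an efficient exact classical sampler would collapse the polynomial hierarchy [20].

### 4.3 Characterization of Trainable Readouts

We now prove a converse for the input $|\psi_k\rangle$, $1\le k\le n-1$. We write $\operatorname{Var}_L$ for the variance of $C$ in the Brick circuit of depth $L$, and $\operatorname{Var}_{\rm Haar}$ for its variance under Haar measure on $\mathrm{SO}(n)$. The convergence statement below is of a standard type [6, 7]; we include a proof that covers every $\gamma$.

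**Proposition 1.** *There are numbers $\lambda_j\ge0$, independent of $f$, such that*
$$\operatorname{Var}_{\rm Haar}=\sum_{j\ge1}\lambda_jW_j,\qquad\sum_{j\ge1}\lambda_jd_j\le n .$$
*Moreover, if $|f|\le1$, then $|\operatorname{Var}_L-\operatorname{Var}_{\rm Haar}|\le2^n\exp\big(-q\lfloor L/2\rfloor/(8n^4)\big)$.*

*Proof.* Let $p(x)=\binom nk|\langle x|U_A|\psi_k\rangle|^2$, so that $C=\mathbb E_\mu[fp]$. Under Haar measure the law of $p$ is invariant under permutations of the qubits. By Schur's lemma its covariance operator is a scalar $\lambda_j$ on each $\mathcal H_j$, with $\lambda_0=0$. The trace of this operator is at most $\mathbb E\,p(x)^2$, for any fixed $x$ of weight $k$.

Apply Theorem 1 to $\binom nk$ times the indicator of $x$. By the Cauchy–Binet formula,
$$\mathbb E\,p(x)^2=\sum_{S\subseteq[n-1]}\mathbb E\,(\det M_{S,S+1})^2,\qquad M=A^{\mathsf T}\operatorname{diag}\big(\chi_1(x),\dots,\chi_n(x)\big)A .$$
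The matrix $M$ is orthogonal, so $\sum_{|S'|=j}(\det M_{S,S'})^2=1$ whenever $|S|=j$. By permutation invariance, the mean of each term depends only on $j$ and $\rho=|S\setminus S'|$. We can thus write it as
$$\frac{a_{j,\rho}}{\binom j\rho\binom{n-j}\rho},\qquad\text{with }a_{j,\rho}\ge0\text{ and }\sum_\rho a_{j,\rho}=1 .$$
For $S'=S+1$, the number $\rho$ counts the maximal runs of consecutive integers in $S$. There are $\binom{j-1}{\rho-1}\binom{n-j}\rho$ subsets of $[n-1]$ with $j$ elements and $\rho$ runs. The sets of size $j\ge1$ therefore contribute $\sum_\rho a_{j,\rho}\,\rho/j\le1$, and the empty set contributes $1$. Hence $\mathbb E\,p(x)^2\le n$.

For the second claim, let $\mathrm{SO}(n)$ act by conjugation on two copies of the operators on the weight-$k$ subspace. Let $\mathcal T_1,\mathcal T_2$ be the averaged odd and even layers, and let $\Pi_i$ project onto the vectors fixed by all gates of layer $i$. The operator $\mathcal T_i$ is the identity on the range of $\Pi_i$, and has eigenvalues in $[0,e^{-\gamma^2/2}]$ on its complement.

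Take a unit vector $v$ orthogonal to the invariant vectors, and write $\|\mathcal T_2\mathcal T_1v\|^2=1-q\eta^2$ with $\eta\ge0$. Since $1-e^{-\gamma^2}\ge q$, each of
$$\|v-\Pi_1v\|,\qquad\|v-\mathcal T_1v\|,\qquad\|\mathcal T_1v-\Pi_2\mathcal T_1v\|$$
is at most $\eta$. So $\|v-\Pi_2v\|\le2\eta$, and any rotation on a bond moves $v$ by at most $4\eta$.

Every element of $\mathrm{SO}(n)$ is a product of at most $n^2/2$ such rotations, and the Haar average of the images of $v$ is zero. Hence $1\le2n^2\eta$, and two layers contract $v$ by a factor of at most $e^{-q/(8n^4)}$. Two copies of $f$ have Hilbert–Schmidt norm at most $2^n$, and two copies of the input have norm $1$. This bounds the difference of second moments. The means agree by Theorem 1. ∎

**Theorem 4.** *For each $n$, take an input $|\psi_k\rangle$ with $1\le k\le n-1$, a readout with $|f|\le1$, and a width $\gamma\ge1/\mathrm{poly}(n)$. The following conditions, each required for all large $n$, are equivalent.*

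1. *There is a constant $j_0$ with $\max_{1\le j\le j_0}W_j\ge1/\mathrm{poly}(n)$.*
2. *There is a constant $L_0$ with $\inf_{L\ge L_0}\operatorname{Var}_L\ge1/\mathrm{poly}(n)$.*
3. *$\operatorname{Var}_{\rm Haar}\ge1/\mathrm{poly}(n)$.*

*Proof.* Theorem 3 and (2) give $\operatorname{Var}_L\ge q^bn^{-7j}W_j$, so 1 implies 2. Letting $L\to\infty$ in Proposition 1 shows that 2 implies 3.

Suppose that $\operatorname{Var}_{\rm Haar}\ge n^{-a}$ for an integer $a$. By Proposition 1, some $j$ with $1\le j\le n/2$ has $W_j\ge d_jn^{-a-1}$. Since $W_j\le1$ and $d_j\ge\binom nj/n$, we get $\binom nj\le n^{a+2}$. For large $n$ this forces $j\le a+2$, which proves 1. ∎

Lemma 1(b) transfers the result to gradients. If condition 1 holds, $\mathbb E\|\nabla C\|^2$ has an inverse-polynomial lower bound at all depths $L\ge L_0$. If it fails, no partial derivative has such a bound once $L\ge n^6/q$.

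The equivalence needs a fixed Hamming weight. For the input $|+\rangle^{\otimes n}$ and $f=\chi_{\{2,\dots,n\}}$, formula (3) gives $C=\pm A_{11}A_{1n}$. This has Haar variance $1/(n(n+2))$ but vanishes identically when $L<n-1$.

## 5 Application to Quantum Deep Hedging

In this section we write $\beta_k=\dfrac{4k(n-k)}{n(n-1)}$. Note that $\beta_k\ge4/n$ for $1\le k\le n-1$.

### 5.1 Single-Qubit Observables

We first return to the setting of Theorem 2 of [1].

**Corollary 1.** *Let $f=Z_m$. Put $\beta=1$ for the input $|+\rangle^{\otimes n}$ and $\beta=\beta_k$ for the input $|\psi_k\rangle$. For every $\gamma$ and every Brick circuit of depth $L\ge2$,*
$$\operatorname{Var}(C)\ge c\,\beta^2\,\frac{\min(1,qL)}{\xi},\qquad\mathbb E\|\nabla C\|^2\ge c\,\beta^2\,\frac{\min(L,1/q)}{\xi}.$$

*Proof.* The vector $h$ equals $-\beta e_m$ plus a constant vector, which does not affect $\mathcal D$. Run the averaging process from $e_m$. Its entries stay nonnegative and sum to one, and after $\ell$ layers entry $m$ is at least $1-q\ell$. So $\mathcal E\ge1/4$ as long as $\ell\le1/(4q)$.

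By Step 6 of Theorem 2, each pair of layers starting at such an $\ell$ contributes at least $q/12$ to $\mathcal D$. There are at least $\min(L/3,1/(8q))$ disjoint such pairs. Theorem 2 and Lemma 1(b) complete the proof. ∎

At linear depth and $\gamma^2=O(n^{-2})$, the gradient bound is $\Omega(\beta^2n)$. This is $\Omega(1/n)$ for every weight $1\le k\le n-1$, whereas the proof in [1] displays $\Omega(n^{-6})$. At linear depth with uniform angles the bound is $\Omega(\beta^2/\sqrt n)$, and for every depth and width it is $\Omega(\beta^2/n)$.

### 5.2 Policy and Value Networks

The actor and critic of [1] measure the observable
$$f(x)=o_{\min}+(o_{\max}-o_{\min})\,\frac{\operatorname{rank}(x)}{\binom nk-1},\qquad|x|=k,\quad1\le k\le n-1, \tag{10}$$
where $\operatorname{rank}$ numbers the strings of weight $k$ from zero. The order is left unspecified in [1]. For a fixed market history the network is a concatenation of Brick blocks, so its depth grows with the time step. We assume that consecutive blocks continue the alternation of layers.

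In the Black–Scholes environment of [1], the future paths with $k-1$ upward jumps are loaded in equal superposition on $n-2$ qubits, next to two ancillas in state $|01\rangle$. That state is not symmetric. We make one change and load $|\psi_k\rangle$ on all $n$ qubits instead. The Hamming weight is the same, so the representation result in Proposition 2 of [1] is unaffected. Symmetric states can be prepared efficiently [21].

**Corollary 2.** *Let the order in (10) be lexicographic, and let the input be $\sum_{k=1}^{n-1}\alpha_k|\psi_k\rangle$. For every $\gamma$ and every Brick circuit of depth $L\ge2$,*
$$\mathbb E\|\nabla C\|^2\ge\frac{c\,(o_{\max}-o_{\min})^2}{\xi}\Big(\sum_k|\alpha_k|^2\beta_k^2\Big)^2 .$$

*Proof.* Rescale so that $o_{\max}-o_{\min}=1$. There are $\binom{n-2}{k-1}$ strings $y$ of length $n-2$ and weight $k-1$. For each of them,
$$\operatorname{rank}(10y)-\operatorname{rank}(01y)=\binom{n-2}{k-1}.$$
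Therefore
$$h_1-h_2=2\sum_k|\alpha_k|^2\frac{\binom{n-2}{k-1}^2}{\binom nk\big(\binom nk-1\big)}\ge\frac18\sum_k|\alpha_k|^2\beta_k^2 .$$
Apply Theorem 2(a) with $\mathcal E(h)\ge(h_1-h_2)^2$. ∎

For an output range of constant size, this has three consequences.

- **Policy and expected critic:** The weights $|\alpha_k|^2$ are binomial, so $\mathbb E\|\nabla C\|^2=\Omega(1/n)$ at every depth $L\ge2$ and every width.
- **Distributional critic:** The same bound holds in each subspace with $\min(k,n-k)=\Omega(n)$. In every subspace, including the extreme market scenarios, the bound is $\Omega(n^{-5})$.
- **Choice of order:** Under a uniformly random order the centered readout is isotropic, so the mean of $W_j$ is $O\big(d_j/\binom nk\big)$. By Proposition 1, the mean of $\operatorname{Var}_{\rm Haar}$ is then $O\big(n/\binom nk\big)$. Deep networks with a typical order therefore have a barren plateau in the central subspaces.

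## 6 Discussion

We have shown that the trainability of compound neural networks on symmetric inputs needs neither small angles nor mixing. A sign symmetry separates the degrees of the readout, and orthogonality of the intermediate layers preserves the signal created at the two ends of the circuit. At fixed Hamming weight, trainability at all depths is equivalent to a low-degree condition on the readout alone.

The terms that certify trainability involve only minors of constant size. They can be evaluated classically once the coefficients $\hat f(R)$ are known, in line with the link between trainability and simulability discussed in [22]. The hardness observation in Section 4.2 concerns worst-case sampling and does not give an advantage for hedging.

Three questions remain. First, we have not proved a matching upper bound for Theorem 2 at intermediate depths, and we do not expect the exponents in Theorem 3 to be optimal. Second, our lower bounds do not cover general inputs, including the original ancilla state of [1] and the magic states of [11]. Finally, the bounds concern the network output at initialization. It is open whether the full actor-critic losses keep large gradients throughout training.
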